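\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\title{Quasi-optimality and tensor train cross interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a constant in the exponent, how much accuracy can be lost
when a tensor with $d$ indices is approximated by cross interpolation instead of
by the best tensor train of rank $r$. With the best choice of interpolation
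points, and for $r$ larger than a fixed power of $d$, the worst loss is
$r^{\Theta(\log d)}$, both in the Frobenius norm and in the maximum norm. In
particular no bound polynomial in $r$ and $d$ exists. For sufficiently small
perturbations of a tensor train, the loss in the Frobenius norm is at most $8dr$.
\end{abstract}

\maketitle

\section{Background and setting}

Let $X_1,\dots,X_d$ be finite sets, $d\ge2$. A \emph{tensor} is a real function
$A$ on $X_1\times\dots\times X_d$. For each \emph{bond} $k\in\{1,\dots,d-1\}$ we
may read $A$ as a matrix $A_k$, its $k$-th unfolding, with rows indexed by
$X_{\le k}=X_1\times\dots\times X_k$ and columns by
$X_{>k}=X_{k+1}\times\dots\times X_d$. By the rank of $A$ we mean
$\max_k\rank A_k$. The tensors of rank at most $r$ are the tensor trains, or
matrix product states: the products $P_1(x_1)\cdots P_d(x_d)$ of matrices with at
most $r$ rows and columns.

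We write $A(I,J)$ for the submatrix of $A_k$ with rows $I\subset X_{\le k}$ and
columns $J\subset X_{>k}$. When $I\subset X_{\le k-1}$, the matrix $A(I,x_k,J)$ is
defined in the same way, with the $k$-th index frozen. For matrices and tensors
alike, $\|\cdot\|_p$ is the $\ell^p$ norm of the entries, so $\|\cdot\|_2$ is the
Frobenius norm. The operator norm is $\|\cdot\|_{\op}$.

\begin{definition}
A \emph{cross} of size at most $s$ for $A$ is a choice of sets
$I_k\subset X_{\le k}$ and $J_k\subset X_{>k}$, $1\le k<d$, such that
$|I_k|=|J_k|\le s$ and $A(I_k,J_k)$ is invertible. Its \emph{interpolant} is
\begin{equation}\label{cross}
\tilde A(x)=A(x_1,J_1)A(I_1,J_1)^{-1}A(I_1,x_2,J_2)\cdots
A(I_{d-1},J_{d-1})^{-1}A(I_{d-1},x_d).
\end{equation}
The sets need not be nested. They may be empty, and then $\tilde A=0$.
\end{definition}

Formula \eqref{cross} is due to Oseledets and Tyrtyshnikov \cite{OT10}. It gives
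a tensor of rank at most $s$ from only $O(s^2\sum_k|X_k|)$ entries of $A$, and it
returns $A$ itself when $|I_k|=\rank A_k$ for all $k$. It is the basis of widely
used algorithms for functions of many variables; see for instance \cite{NF25}.

We want to compare its error with the best possible one,
\[
\varepsilon_{r,p}(A)=\inf\{\|A-B\|_p:\ \rank B\le r\}.
\]
Let $Q_p(d,r)$ be the smallest constant such that every tensor with $d$ indices
has a cross of size at most $r$ with
$\|A-\tilde A\|_p\le Q_p(d,r)\,\varepsilon_{r,p}(A)$.

For matrices these constants are polynomial in $r$. Goreinov and Tyrtyshnikov
\cite{GT11} proved that an invertible $r\times r$ submatrix of maximal volume,
that is, with determinant of maximal modulus, gives
\begin{equation}\label{GT}
\|A-\tilde A\|_\infty\le(r+1)^2\varepsilon_{r,\infty}(A).
\end{equation}
Zamarashkin and Osinsky \cite{ZO18} proved that $Q_2(2,r)\le r+1$.

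For general $d$, successive singular value decompositions lose only a factor
$\sqrt{d-1}$ in the Frobenius norm \cite{Ose11}, but they use every entry of $A$.
The basic estimate for interpolation is the following one, from \cite{Sav14}.
Throughout the paper we put
\[
\ell=\lceil\log_2d\rceil .
\]

\begin{thm*}[Savostyanov]
If each $A(I_k,J_k)$ is an invertible $r\times r$ submatrix of maximal volume of
$A_k$, and $\varepsilon_{r,\infty}(A)$ is small enough, then
\[
\|A-\tilde A\|_\infty\le(2r+\kappa r+1)^{\ell}(r+1)^2\,\varepsilon_{r,\infty}(A),
\]
where $\kappa=\max_k r\|A\|_\infty\|A(I_k,J_k)^{-1}\|_\infty$.
\end{thm*}

Osinsky \cite{Osi19} removed the condition number $\kappa$, replacing the base of
the power by a multiple of $r$. Qin, Lidiak, Gong, Tang, Wakin and Zhu
\cite{Qin22} obtained estimates of the same shape in the Frobenius norm, which
again depend on the conditioning of $A$. All these factors are quasi-polynomial,
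while the losses observed in the experiments of \cite{Sav14} are far smaller. To
our knowledge it has remained open whether $Q_2(d,r)$ and $Q_\infty(d,r)$ are
bounded by a polynomial in $d$ and $r$.

We show that they are not, and that $\log d$ is the true order of the exponent.
Two tools are needed for the upper bound.

\subsection{Partial interpolants}
Let $\cK=\{u,\dots,v\}$ be an interval of bonds, with sets $I_k,J_k$ given for
$k\in\cK$. Interpolating at these bonds only, we get the tensor
\begin{multline*}
A^{\cK}(x)=A(x_{\le u},J_u)A(I_u,J_u)^{-1}A(I_u,x_{u+1},J_{u+1})\cdots\\
\cdots A(I_v,J_v)^{-1}A(I_v,x_{>v}).
\end{multline*}
We set $A^\emptyset=A$. If $k\in\cK$, and $\cK_1$, $\cK_2$ are the parts of $\cK$
to the left and to the right of $k$, then
\begin{equation}\label{split}
A^{\cK}(x)=A^{\cK_1}(x_{\le k},J_k)\,A(I_k,J_k)^{-1}A^{\cK_2}(I_k,x_{>k}).
\end{equation}
Repeated halving by means of \eqref{split} is the scheme of \cite{Sav14}.

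\subsection{Random crosses}
Let $M$ be a real matrix with singular values $\sigma_1\ge\sigma_2\ge\cdots$, and
let $\lambda>0$. For matrices $N,N'$ of the same shape as $M$, the Cauchy--Binet
formula gives
\begin{equation}\label{CB}
\sum_{|I|=|J|}\lambda^{-|I|}\det N(I,J)\det N'(I,J)=\det(1+\lambda^{-1}NN'^T),
\end{equation}
where the empty determinant is $1$. We can therefore draw a pair $(I,J)$ with
probability
\begin{equation}\label{law}
\frac1Z\,\lambda^{-|I|}\det M(I,J)^2,\qquad Z=\det(1+\lambda^{-1}MM^T).
\end{equation}
This is volume sampling \cite{DRVW06}, in the two-sided form of \cite{ZO18} and
with a random size as in \cite{DKM20}.

Let $G$ be the matrix with the shape of $M^T$ that equals $M(I,J)^{-1}$ on
$J\times I$ and vanishes elsewhere. The columns of $MG$ indexed by $I$ and the
rows of $GM$ indexed by $J$ are the Lagrange functions of the cross. Put
\[
\Phi=(MM^T+\lambda)^{-1/2},\qquad \Psi=(M^TM+\lambda)^{-1/2},\qquad
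\bar G=M^T\Phi^2 .
\]

\begin{lemma}\label{moments}
Under the law \eqref{law} we have
$\PP(|I|>r)\le\lambda^{-1}\sum_{i>r}\sigma_i^2$ and $\E G=\bar G$. Moreover, for
all matrices $M_1,M_2$ of the same shape as $M$,
\[
\E\|M_1(G-\bar G)M_2\|_2^2\le\lambda\,\|M_1\Psi\|_2^2\,\|\Phi M_2\|_2^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{CB}, $\E z^{|I|}=\prod_i(\lambda+z\sigma_i^2)/(\lambda+\sigma_i^2)$.
Hence $|I|$ is distributed as a sum of independent Bernoulli variables with means
$\sigma_i^2/(\lambda+\sigma_i^2)$. The sum exceeds $r$ only if a variable of index
$i>r$ equals $1$, which gives the first claim.

Take $N=M+tH$ and $N'=M+t'H$ in \eqref{CB}. When $M(I,J)$ is invertible, the
derivative of $\det N(I,J)$ at $t=0$ is $\det M(I,J)\tr(GH)$. Differentiating
\eqref{CB} in $t$ at the origin, we find $\E\tr(GH)=\tr(\bar GH)$ for all $H$.

Now differentiate in both $t$ and $t'$. On the left we get a sum of squares, from
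which we discard the terms with $M(I,J)$ singular. This yields
\begin{align*}
\E(\tr GH)^2-(\tr\bar GH)^2
&\le\partial_t\partial_{t'}\log\det(\lambda+NN'^T)\big|_{t=t'=0}\\
&=\tr\bigl(H^T\Phi^2H(1-M^T\Phi^2M)\bigr)=\lambda\|\Phi H\Psi\|_2^2 .
\end{align*}
Finally, let $H$ be the product of a column of $M_2$ and a row of $M_1$, and sum
over all such choices.
\end{proof}

\section{Main result}

\begin{thm}\label{main}
Let $d\ge2$ and $\ell=\lceil\log_2d\rceil$.
\begin{itemize}
\item[(a)] For every $r\ge1$ we have $Q_2(d,r)\le(6\sqrt{r+1}\,)^{\ell+1}$.
\item[(b)] Let $1\le\alpha<2$ and $0<\gamma<(2-\alpha)/4$. There is a constant
$C_0=C_0(\alpha,\gamma)$ with the following property. If $r\ge d^{C_0}$ and
$2\le p\le\infty$, there is a tensor $A$ with $d$ indices such that every cross of
size at most $r^\alpha$ satisfies
\[
\|A-\tilde A\|_p>r^{\gamma\ell}\,\varepsilon_{r,p}(A).
\]
\end{itemize}
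In particular, for each $0<\gamma<1/4$ and all $r\ge d^{C_0(1,\gamma)}$,
\[
r^{\gamma\ell}\le Q_2(d,r)\le(6\sqrt{r+1}\,)^{\ell+1}.
\]
\end{thm}

\begin{remark}
In the maximum norm, part (b) is matched by the bound
$Q_\infty(d,r)\le(4r)^{\ell+1}$. This bound is essentially that of \cite{Osi19},
and we check it below. Thus both $Q_2$ and $Q_\infty$ are $r^{\Theta(\log d)}$ in
the stated range.

The lower bound holds for every rule of choosing the sets, nested or not, and it
survives when the cross is allowed to have size $r^{1.99}$. It concerns formula
\eqref{cross}; we make no claim about least squares variants with rectangular
submatrices. We also do not determine the constant in the exponent, which for
$p=2$ lies between $1/4$ and $1/2$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Put $\rho=r+1$. We begin with a statement about matrices.

\smallskip
\emph{Suppose that $\sum_{i>r}\sigma_i(M)^2\le\delta^2/(4\rho)$ for some
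$\delta>0$, and that $\|M_1-M\|_2\le\delta$ and $\|M_2-M\|_2\le\delta$. Then there
is an invertible submatrix $M(I,J)$ with $|I|\le r$ and}
\begin{equation}\label{step}
\|M_1GM_2-M\|_2\le6\sqrt\rho\,\delta .
\end{equation}

Draw $(I,J)$ from \eqref{law} with $\lambda=\delta^2/\rho$. By
Lemma~\ref{moments}, $|I|\le r$ with probability at least $3/4$. Also
\[
\|\Phi M\|_2^2=\|M\Psi\|_2^2=\sum_i\frac{\sigma_i^2}{\lambda+\sigma_i^2}
\le r+\frac14\le\rho .
\]
The operator norms of $\Phi$ and $\Psi$ are at most $\lambda^{-1/2}$, so
$\|M_1\Psi\|_2$ and $\|\Phi M_2\|_2$ are at most $2\sqrt\rho$. The lemma then gives
\[
\E\|M_1(G-\bar G)M_2\|_2^2\le16\lambda\rho^2=16\rho\,\delta^2 .
\]
To estimate the mean, write $E_i=M_i-M$ and
\begin{equation}\label{four}
M_1\bar GM_2-M=(M\bar GM-M)+E_1\bar GM+M\bar GE_2+E_1\bar GE_2 .
\end{equation}
The first term is $-\lambda\Phi^2M$, of norm at most $\sqrt{\lambda\rho}=\delta$.
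The matrices $\bar GM$ and $M\bar G$ are contractions, and
$\|\bar G\|_{\op}\le1/(2\sqrt\lambda)$. Hence \eqref{four} has norm at most
$(3+\sqrt\rho/2)\delta\le\sqrt{7\rho}\,\delta$, because $\rho\ge2$. Altogether,
\[
\E\|M_1GM_2-M\|_2^2\le23\rho\,\delta^2 .
\]
Conditioning on $|I|\le r$ multiplies this bound by at most $4/3$, and
\eqref{step} follows.

Now fix $\varepsilon>\varepsilon_{r,2}(A)$, so that
$\sum_{i>r}\sigma_i(A_k)^2\le\varepsilon^2$ for every $k$, and let
$\delta_h=2\sqrt\rho\,(6\sqrt\rho)^h\varepsilon$. We claim that on any interval
$\cK$ of at most $2^h-1$ bonds there are sets of size at most $r$ with
$\|A^\cK-A\|_2\le\delta_h$. This is trivial if $\cK$ is empty. Otherwise a middle
bond $k$ divides $\cK$ into intervals $\cK_1,\cK_2$ of at most $2^{h-1}-1$ bonds,
on which we choose the sets by induction. We then apply \eqref{step}, with
$\delta=\delta_{h-1}$, to the $k$-th unfoldings of $A$, $A^{\cK_1}$ and
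$A^{\cK_2}$. By \eqref{split} this proves the claim.

Take $h=\ell$. There are finitely many crosses, so we may let $\varepsilon$
decrease to $\varepsilon_{r,2}(A)$.
\end{proof}

Here is the version for the maximum norm. Suppose that
$\|M_i-M\|_\infty\le\delta$ and $\delta>4r\,\varepsilon_{r,\infty}(M)$. Put
$\lambda=r\delta$ and let $(I,J)$ maximize $\lambda^{-|I|}|\det M(I,J)|$ subject to
$|I|\le r$. By Cramer's rule, the entries of $MG$ and $GM$ are bounded by $1$ and
those of $G$ by $1/\lambda$. The entries of $M-MGM$ are bounded by $\lambda$: this
follows from maximality if $|I|<r$, and from \eqref{GT} if $|I|=r$. With $G$ in
place of $\bar G$, each of the four terms of \eqref{four} is thus at most
$r\delta$. The same induction gives $Q_\infty(d,r)\le(4r)^{\ell+1}$.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
The tensor will be a weighted product of copies of one matrix $W$, whose rows and
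columns are arranged in levels. Any cross of $W$ reproduces most of the first
levels exactly, and then magnifies one block by a power of $r$. We shall find a
path through the levels that meets $\ell$ magnified blocks.

Set $\gamma_0=(2-\alpha)/4$, $\theta=(\gamma_0-\gamma)/2$, and
\begin{gather*}
\eta=r^{-\theta},\qquad L=\lceil\ell/\theta\rceil,\qquad m=\lfloor r/L\rfloor,\\
s=\lfloor r^\alpha\rfloor,\qquad n=100s,\qquad q=2\lceil4\sqrt{s\log r}\,\rceil .
\end{gather*}
Let $\Lambda=d\log r$, and let $C$ stand for constants that depend only on
$\alpha$ and $\gamma$. If $C_0$ is large, then $r$ is large and $\Lambda$ is below
any prescribed positive power of $r$. We have $L\le C\ell$, $m\ge r\Lambda^{-C}$
and $q\le r^{\alpha/2}\Lambda^C$. Since $\alpha<2$, we may assume that $q\le m/d$.

\medskip
\emph{The matrix.}
The rows of $W$ form blocks $\cR_0,\dots,\cR_L$, each of size $n$. Its columns
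form blocks $\cC_0,\dots,\cC_L$, with $|\cC_j|=m$ for $j<L$ and $|\cC_L|=2s$. The
index of a block is the \emph{level} of its elements. We require that $W=0$ on
$\cR_i\times\cC_j$ whenever $i>j$.

Given a set $T$ of columns, we call the level $j$ \emph{deficient} if
$|\cC_j\setminus T|\ge|\cC_j|/d$. Level $L$ is always deficient when $|T|\le s$.
We postpone to the end the construction of a matrix $W$ with the following
properties.
\begin{itemize}
\item[(W1)] $\|W\|_\infty\le\log r$.
\item[(W2)] For each $i$, the submatrix with rows $\cR_i$ and columns
$\cC_i\cup\dots\cup\cC_L$ has least singular value at least $\sqrt n/2$.
\item[(W3)] Let $W(S,T)$ be invertible, with $|T|\le s$. Suppose that the level
$j\ge1$ is deficient for $T$ and that the level $j-1$ is not. Put
$U=\cC_j\setminus T$ and $Y=W(S,T)^{-1}W(S,U)$. Then
\[
\|Y(T\cap\cC_{j-1},U)\|_2^2\ge\frac{m|U|}{1024\,q}.
\]
\end{itemize}

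We give the column $b\in\cC_j$ the weight
$\nu(b)=|\cC_j|^{-1/p}\,\|W(\cR_j,b)\|_p^{-1}$. For a matrix $F$ of the shape of
$W$, let $|F|_{ij}$ be the $\ell^p$ norm of the numbers $F(a,b)\nu(b)$, with
$(a,b)\in\cR_i\times\cC_j$. Since $p\ge2$, (W1) and (W2) show that
$(n|\cC_j|)^{1/p}\nu(b)$ lies between $1/\log r$ and $2$. Consequently
\begin{equation}\label{blocks}
|W|_{jj}=1,\qquad |W|_{ij}\le2\log r,\qquad
|F|_{ij}\ge\frac{\|F(\cR_i,\cC_j)\|_2}{\sqrt{n|\cC_j|}\,\log r}.
\end{equation}

\medskip
\emph{The tensor.}
A point $x$ consists of a row $a_k$ and a column $b_k$ of $W$ for each bond $k$.
They are grouped into $d$ indices as follows:
\[
x_1=a_1,\qquad x_k=(b_{k-1},a_k)\quad(1<k<d),\qquad x_d=b_{d-1}.
\]
Let $i_k$ be the level of $a_k$ and $j_k$ that of $b_k$, and put $i_d=0$. Define
\begin{equation}\label{tensor}
A(x)=\eta^{D(x)}\prod_{k=1}^{d-1}W(a_k,b_k)\nu(b_k),\qquad
D(x)=\sum_{k=1}^{d-1}(j_k-i_{k+1})_+ .
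\end{equation}
The weight $\eta^{D(x)}\prod_k\nu(b_k)$ has the form $\prod_k\omega_k(x_k)$.
Therefore every unfolding factors as
\[
A(x)=f_k(x_{\le k})\,W(a_k,b_k)\,f'_k(x_{>k}),
\]
where $f_k$ and $f'_k$ collect the factors on the two sides of the bond.

Consider any cross of size at most $s$. Let $S_k$ and $T_k$ be the lists of the
rows $a_k$ and the columns $b_k$ that occur in $I_k$ and $J_k$. Let $F_k$ and
$F'_k$ be the diagonal matrices of the values of $f_k$ on $I_k$ and of $f'_k$ on
$J_k$. Then $A(I_k,J_k)=F_kW(S_k,T_k)F'_k$, so these three factors are invertible.
In particular $S_k$ and $T_k$ have no repetitions. Moreover,
\[
A(I_{k-1},x_k,J_k)=F_{k-1}\,W(S_{k-1},b_{k-1})\,\omega_k(x_k)\,W(a_k,T_k)\,F'_k ,
\]
with the first two factors absent for $k=1$ and the last two for $k=d$. The
diagonal matrices cancel in \eqref{cross}, and we are left with
\begin{equation}\label{tilde}
\tilde A(x)=\eta^{D(x)}\prod_{k=1}^{d-1}\tilde W_k(a_k,b_k)\nu(b_k),
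\end{equation}
where $\tilde W_k=W(\cdot,T_k)W(S_k,T_k)^{-1}W(S_k,\cdot)$. Note that
$\tilde W_k=W$ on the columns of $T_k$.

\medskip
\emph{A good approximation.}
Let $B$ be given by \eqref{tensor} with the columns $\cC_L$ of $W$ replaced by
zero. Its rank is at most $Lm\le r$.

Where $A(x)\ne0$ we have $i_k\le j_k$ for all $k$. There $D(x)$ is the total
descent, and so also the total ascent, of the sequence
\[
0,\ i_1,\ j_1,\ i_2,\ \dots,\ i_{d-1},\ j_{d-1},\ 0 .
\]
If $A(x)\neq B(x)$ this sequence reaches $L$, so $D(x)\ge L$. At most $(2d)^{2D}$
sequences have total descent $D$, as one sees by assigning each unit of ascent
and each unit of descent to a step. In such a sequence $i_k<j_k$ for at most $D$
bonds. By \eqref{blocks}, the part of $A$ with these levels has norm at most
$(2\eta\log r)^D$. Hence
\begin{equation}\label{best}
\varepsilon_{r,p}(A)\le\|A-B\|_p\le\sum_{D\ge L}(8d^2\eta\log r)^D
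\le\eta^L\Lambda^{C\ell}.
\end{equation}

\medskip
\emph{The error of a cross.}
We are going to show that
\begin{equation}\label{goal}
\|A-\tilde A\|_p\ge\eta^L\bigl(r^{\gamma+\theta}\Lambda^{-C}\bigr)^{\ell}.
\end{equation}
Together with \eqref{best}, this proves (b) when $C_0$ is large.

Suppose first that level $0$ is deficient for some $T_k$. For
$b\in\cC_0\setminus T_k$, the $b$-th column of $\tilde W_k$ is a combination of
other columns of $W$. By (W2), the $b$-th column of $W-c\,\tilde W_k$ has
Euclidean norm at least $\sqrt n/2$ on $\cR_0$, whatever the scalar $c$. Then
\eqref{blocks} gives
\[
|W-c\,\tilde W_k|_{00}\ge\frac1{2\sqrt d\,\log r},\qquad c\in\R .
\]
Restrict \eqref{tensor} and \eqref{tilde} to the points all of whose levels are
$0$. Take the norm of the difference in $(a_k,b_k)$ first, and then in the other
variables, using $|W|_{00}=1$. We get $\|A-\tilde A\|_p\ge1/(2\sqrt d\log r)$.
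This implies \eqref{goal}, because $\eta^L\le r^{-\ell}$.

In the remaining case, write the smallest deficient level of $T_k$ as $g_k+1$, so
that $0\le g_k<L$. Apply (W3) to $S_k$, $T_k$ and $j=g_k+1$. We have
$\tilde W_k(\cdot,U)=W(\cdot,T_k)Y$, and the rows $\cR_{j-1}$ of $W$ vanish on the
columns of level less than $j-1$. So (W2) and (W3) give
\[
\|\tilde W_k(\cR_{j-1},U)\|_2^2\ge\frac n4\cdot\frac{m|U|}{1024\,q}.
\]
As $|U|\ge|\cC_j|/d$, it follows from \eqref{blocks} that
\begin{equation}\label{magnify}
|\tilde W_k|_{g_k,\,g_k+1}\ge K:=\frac1{64\log r}\sqrt{\frac m{qd}}
\ge r^{\gamma_0}\Lambda^{-C}.
\end{equation}

Next we choose the path. Let $\cK_1=\{1,\dots,d-1\}$. Given the interval $\cK_t$,
let $k_t$ be a bond where $g$ attains its minimum on $\cK_t$, and let $\cK_{t+1}$
be the longer of the two parts of $\cK_t\setminus\{k_t\}$. Since
$|\cK_1|\ge2^{\ell-1}$ and $|\cK_{t+1}|\ge\lfloor|\cK_t|/2\rfloor$, this produces
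$\ell$ distinct bonds $k_1,\dots,k_\ell$, and $g_{k_1}\le\dots\le g_{k_\ell}$.
Define $h_k=g_{k_t}$, where $t\le\ell$ is the last index with $k\in\cK_t$. Then
$h_k\le g_k$ for all $k$, with equality at $k_1,\dots,k_\ell$. The intervals are
nested, so the sequence $h$ is unimodal.

Let $\Omega$ be the set of points $x$ such that
\[
a_k\in\cR_{h_k}\quad\text{for all }k,\qquad
b_k\in\begin{cases}\cC_{h_k+1}&\text{if }k\in\{k_1,\dots,k_\ell\},\\
\cC_{h_k}\cap T_k&\text{otherwise.}\end{cases}
\]
On $\Omega$ the exponent $D$ is constant. Putting $h_d=0$, unimodality gives
\[
D\le\ell+\sum_k(h_k-h_{k+1})_+=\ell+\max_kh_k\le\ell+L .
\]
At a bond $k\notin\{k_1,\dots,k_\ell\}$ the factors of $A$ and of $\tilde A$ agree
on $\Omega$. This common factor has norm at least $1-1/d$, because the level $h_k$
is not deficient for $T_k$ and each of its weighted columns has norm $m^{-1/p}$
on $\cR_{h_k}$. At the other $\ell$ bonds we use \eqref{magnify} for $\tilde A$
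and \eqref{blocks} for $A$. The $\ell^p$ norm is multiplicative under tensor
products, and $K\ge4\log r$. Restricting to $\Omega$, we obtain
\[
\|A-\tilde A\|_p\ge\eta^{L+\ell}\Bigl(1-\frac1d\Bigr)^{d-1}
\bigl(K^\ell-(2\log r)^\ell\bigr)\ge\frac16\,\eta^L(\eta K)^\ell .
\]
Since $\gamma_0-\theta=\gamma+\theta$, this is \eqref{goal}.

\medskip
\emph{Existence of $W$.}
Fill the blocks $\cR_i\times\cC_j$, $i\le j$, with independent standard Gaussian
variables. There are at most $r^3$ rows and at most $3s$ columns, so (W1) fails
with probability at most $2r^6e^{-(\log r)^2/2}$. The least singular value of an
$n\times n'$ standard Gaussian matrix, $n'\le n$, is below
$\sqrt n-\sqrt{n'}-t$ with probability at most $e^{-t^2/2}$; see
\cite[Theorem~II.13]{DS01}. With $n'\le3s$ and $t=0.3\sqrt n$, this shows that
(W2) fails with probability at most $(L+1)e^{-4s}$.

For (W3) we need an estimate strong enough for a union bound over all crosses. As
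in Szarek's estimates for the small singular values of a Gaussian matrix
\cite{Sza91}, it comes from treating $q$ directions at once.

Fix $S,T$ with $|S|=|T|\le s$, a level $j\ge1$ that is deficient for $T$, and a
set $T'\subset T\cap\cC_{j-1}$ of size $q$. Let $u=|U|$, so that $u\ge m/d\ge q$.
We claim that
\begin{equation}\label{prob}
\PP\Bigl(W(S,T)\text{ is invertible and }\|Y(T',U)\|_2^2<\frac u{256}\Bigr)
\le2e^{-q^2/4}.
\end{equation}
If $\det W(S,T)$ is the zero polynomial in the Gaussian entries, there is nothing
to prove. Otherwise $W(S,T)$ is almost surely invertible. Condition on the columns
of $W(S,T\setminus T')$, and let $\Theta:\R^S\to\R^q$ be a linear map whose kernel
is their span. Let $S'$ be the set of rows of $S$ with level at most $j-1$. The
columns of $W(S,T')$ are standard Gaussian vectors of $\R^{S'}$, so invertibility
forces $\Theta$ to map $\R^{S'}$ onto $\R^q$. After a change of coordinates in
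$\R^q$, the restriction of $\Theta$ to $\R^{S'}$ has orthonormal rows.

Then $\Gamma=\Theta W(S,T')$ is a $q\times q$ standard Gaussian matrix. Also
$H=\Theta W(S,U)$ splits as $H_0+H_1$, where $H_0$ is the contribution of the rows
$S'$. The matrix $H_0$ is $q\times u$ standard Gaussian, and it is independent of
$(\Gamma,H_1)$. Applying $\Theta$ to $W(S,T)Y=W(S,U)$, we see that
\[
Y(T',U)=\Gamma^{-1}H .
\]
For a standard Gaussian vector $z\in\R^N$ and a fixed $v\in\R^N$,
\begin{equation}\label{chi}
\PP(|z|^2>4N)\le e^{-N/2},\qquad \PP(|z+v|^2<N/16)\le e^{-N/2}.
\end{equation}
These follow from Markov's inequality, since $\E e^{3|z|^2/8}=2^N$ and
$\E e^{-8|z+v|^2}\le17^{-N/2}$.

By the first bound, $\|\Gamma\|_2^2\le4q^2$ except with probability $e^{-q^2/2}$.
When this holds, at least $q/2$ singular values of $\Gamma$ are at most
$\sqrt{8q}$. Let $\Pi$ be the orthogonal projection onto the span of $q/2$
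corresponding left singular vectors. Then
$\|\Gamma^{-1}H\|_2^2\ge\|\Pi H\|_2^2/(8q)$. Given $\Gamma$ and $H_1$, the second
bound in \eqref{chi} applies to $\Pi H$ with $N=qu/2$. It shows that
$\|\Pi H\|_2^2\ge qu/32$ except with probability $e^{-qu/4}$. This proves
\eqref{prob}.

There are at most $r^{9s}$ triples $(S,T,T')$, and $T'$ determines $j$. On the
other hand $e^{-q^2/4}\le r^{-16s}$. Hence, with positive probability, (W1) and
(W2) hold and none of the events in \eqref{prob} occurs. In the situation of (W3)
we have $|T\cap\cC_{j-1}|\ge m/2$, so this set contains at least $m/(4q)$ disjoint
sets $T'$ of size $q$. Adding their contributions gives (W3).
\end{proof}

\section{The perturbative setting}

The tensor just constructed has components on many different scales. The situation
changes when $A$ is close to a tensor train whose nonzero singular values all lie
well above the error. Then the exponent $\log d$ disappears.

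\begin{thm}\label{small}
Let $B\ne0$ be a tensor of rank at most $r$, and let $\sigma$ be the smallest
nonzero singular value of its unfoldings. If $\|A-B\|_2\le\sigma/(8dr)$, then $A$
has a cross with $|I_k|=\rank B_k$ and
\[
\|A-\tilde A\|_2\le8dr\,\|A-B\|_2 .
\]
\end{thm}

We use a classical estimate, which goes back to Ermakov and Zolotukhin
\cite{EZ60}. Let $U$ have $r'$ orthonormal columns, and draw a set $I$ of $r'$
rows with probability $\det U(I)^2$. Then, for every vector $f$,
\begin{equation}\label{EZ}
\E\,\|U(I)^{-1}f(I)\|_2^2\le r'\|f\|_2^2 .
\end{equation}
Indeed, the $a$-th coordinate of $U(I)^{-1}f(I)$ is $\det U^a(I)/\det U(I)$, where
$U^a$ is $U$ with its $a$-th column replaced by $f$. The denominator cancels
against the probability of $I$, as it does for the Lagrange sections in
\cite{CMMO18}. What remains is at most $\sum_I\det U^a(I)^2\le\|f\|_2^2$, by the
Cauchy--Binet formula and Hadamard's inequality.

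\begin{proof}[Proof of Theorem~\ref{small}]
Put $E=A-B$ and $\varepsilon=\|E\|_2$. Let $B_k=U_k\Sigma_kV_k^T$ be singular
value decompositions with $\Sigma_k$ invertible, and let $U_0=1$. The column space
of $B_k$ is contained in that of $U_{k-1}$ tensored with $\R^{X_k}$. Hence there
are matrices $P_k(x_k)$ such that
\[
U_k(x_{\le k})=P_1(x_1)\cdots P_k(x_k)\quad(k<d),\qquad
B(x)=P_1(x_1)\cdots P_d(x_d).
\]
When taking norms, we identify a matrix function of $x_k$ with the tall matrix
obtained by stacking its values. For $k<d$ the matrix $P_k$ then has orthonormal
columns, and $P_{k+1}(x_{k+1})\cdots P_d(x_d)=\Sigma_kV_k(x_{>k})^T$.

Draw all the sets $I_k$ and $J_k$ independently, with probabilities
$\det U_k(I_k)^2$ and $\det V_k(J_k)^2$. Define
\begin{align*}
E_k(x_k)&=U_{k-1}(I_{k-1})^{-1}\,E(I_{k-1},x_k,J_k)\,V_k(J_k)^{-T},&&1\le k\le d,\\
E'_k&=U_k(I_k)^{-1}\,E(I_k,J_k)\,V_k(J_k)^{-T},&&1\le k<d .
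\end{align*}
In the first line the outer left factor is omitted for $k=1$, and the outer right
factor for $k=d$. Put $E'_d=0$ and $\tau_k=\|E_k\|_2+\|E'_k\|_2$. Applying
\eqref{EZ} on both sides, we see that each $E_k$ and each $E'_k$ has expected norm
at most $r\varepsilon$. So we can fix the sets in such a way that
\[
\sum_k\tau_k\le2dr\varepsilon\le\sigma/4 .
\]

Now $\Sigma_k+E'_k$ is invertible, and therefore so is $A(I_k,J_k)$. Moreover
\[
\|(\Sigma_k+E'_k)^{-1}\|_{\op}\le2/\sigma,\qquad
\|(\Sigma_k+E'_k)^{-1}\Sigma_k\|_{\op}\le2 .
\]
Formula \eqref{cross} becomes $\tilde A(x)=\tilde P_1(x_1)\cdots\tilde P_d(x_d)$,
with $\tilde P_d=P_d+E_d$ and
\[
\tilde P_k=(P_k\Sigma_k+E_k)(\Sigma_k+E'_k)^{-1}
=P_k+(E_k-P_kE'_k)(\Sigma_k+E'_k)^{-1},\qquad k<d .
\]
Thus $\|\tilde P_k\|_{\op}\le1+2\tau_k/\sigma$ and
$\|(\tilde P_k-P_k)\Sigma_k\|_2\le2\tau_k$ for $k<d$. From the telescoping sum
\[
\tilde A-B=\sum_{k=1}^d\tilde P_1\cdots\tilde P_{k-1}\,(\tilde P_k-P_k)\,
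P_{k+1}\cdots P_d
\]
we conclude that
\[
\|\tilde A-A\|_2\le\varepsilon+\prod_k\Bigl(1+\frac{2\tau_k}\sigma\Bigr)\sum_k2\tau_k
\le\varepsilon+4e^{1/2}dr\varepsilon\le8dr\varepsilon .\qedhere
\]
\end{proof}

\end{document}
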